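\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sO{{\mathcal O}}
\newcommand\sS{{\mathcal S}}
\newcommand\sT{{\mathcal T}}
\newcommand\sY{{\mathcal Y}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Complete curves and line bundles which are torsion on no curve}
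\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface, $L$ a line bundle on $S$ and $L^\times$ the complement of the zero section in $L$. The threefold $L^\times$ contains a complete curve exactly when $L$ becomes torsion on some curve. For this $L$ must have degree $0$ on a curve, and that happens in abundance if $L$ is orthogonal to an ample class.

\begin{question}\label{Q}
Suppose that $S$ is simply connected and that $L\cdot H=0$ for some ample $H$. Does $L^\times$ contain a complete curve?
\end{question}

This is a basic case of the problem of deciding whether an open variety contains a complete curve; see [Ha70] for the role of that condition. We do not know a place where (\ref{Q}) is stated in this form. Its hypotheses exclude the usual reasons for the absence of complete curves, namely a plurisubharmonic function or a point of infinite order in $\Pic^0(S)$. Over $\overline{\mathbb F}_p$ the answer is always yes. Earlier work is described in section 2.

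We show that over $\bC$ the answer is no. In fact the curves in $L^\times$ can be arbitrarily far from complete, whatever their degree and genus.

\begin{theorem}\label{main}
Let $S\subset\bP_1\times\bP_1\times\bP_1$ be a very general surface of tridegree $(d_1,d_2,d_3)$, where $d=\min d_i\geq 3$. Let $L=\sO_S(a,b,c)$ with $abc\neq 0$. Then every irreducible algebraic curve in $L^\times$ which is not contained in a fiber has at least $d-2$ places at infinity. In particular $L^\times$ contains no complete curve.
\end{theorem}

For tridegree $(d,d,d)$ we may take $L=\sO_S(1,1,-2)$, which is orthogonal to $\sO_S(1,1,1)$. The obstruction lies in the Chow group of zero-cycles. If $B$ is a curve with $L\cdot B=0$ as a number, the product can still be non-zero as a cycle class, and we detect it by moving $S$ together with $B$.

\vskip .2cm\noindent
We obtain moreover the following results.
\begin{itemize}
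\item Question \ref{Q} has a positive answer if $K_S\cdot H<0$ or if $S$ is a K3 surface (\ref{positive}). Hence on the very general surface of tridegree $(d,d,d)$ it has a positive answer for all $L$ if and only if $d\leq 2$.
\item On the surfaces of (\ref{main}) we determine all line bundles which are torsion on some curve (\ref{list}).
\item For all $n\geq2$ and $\rho\geq 2$ there is a simply connected projective $n$-fold $Y$ of Picard number $\rho$ such that $\Pic(Y)$ injects into the Picard group of every curve mapping non-trivially to $Y$ (\ref{higher}).
\item On the same $Y$, let $E$ be any direct sum of $r$ non-trivial line bundles. Then the zero section meets every complete subvariety of $E$ of dimension at least $r$, with no positivity assumption on $E$ (\ref{higher}).
\end{itemize}
The surfaces in (\ref{main}) have transcendental coefficients. Over $\overline\bQ$ we leave Question \ref{Q} open.

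\section{Known results and a necessary condition}

All Chow groups have rational coefficients. A \emph{curve on} a projective manifold $Y$ is a non-constant morphism $f:B\to Y$ from a smooth connected projective curve. Its image may be singular.

\begin{lemma}\label{equiv}
$L^\times$ contains a complete curve if and only if $f^*L$ is torsion for some curve $f$ on $Y$.
\end{lemma}

\begin{proof}
A complete curve in $L^\times$ does not lie in a fiber, and the pull-back of $L$ to its normalization is trivial. Conversely, if $f^*L$ is torsion, it becomes trivial on a finite \'etale cover of $B$. A trivialization maps this cover to $L^\times$.
\end{proof}

Suppose that $L\cdot H=0$ on a surface $S$. Over $\overline{\mathbb F}_p$ every point of a Jacobian is torsion, so $L$ is torsion on all smooth members of $|kH|$. Over $\bC$ there are easy counterexamples if $S$ is irregular. Take a simple abelian surface and $L\in\Pic^0(S)$ of infinite order; the kernel of $\Pic^0(S)\to\Pic^0(B)$ is finite for every curve on $S$. A point of infinite order in a Jacobian also underlies Hironaka's example of a negative curve which meets all other curves [Ha77, V.5.7.3].

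For a regular surface, $L$ defines a section of the family of Jacobians of the smooth members of $|kH|$. Torsion values of such sections are produced by a theorem of Andr\'e, Corvaja, Zannier and Gao [ACZ20].

\begin{theorem}\label{ACZ}
Let $J\to P$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth complex variety. Assume that $J$ has endomorphism ring $\bZ$ on every finite covering of $P$, and that the image of $P$ in the moduli space $\mathcal A_g$ has dimension at least $g$. Then every section of $J$ takes torsion values on a dense subset of $P$.
\end{theorem}

If $K_S\cdot H>0$ and $k$ is large, then $\dim|kH|<g$. This is the range of the relative Manin--Mumford theorem of Gao and Habegger [GH23], by which a section generating $J$ has torsion values only on a proper subvariety. That theorem concerns one family at a time and allows exceptions in each. For (\ref{Q}) we have to treat all linear systems and all their members, including the singular ones. We do this with the following observation.

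\begin{lemma}\label{obstruction}
Let $f:B\to Y$ be a curve and $s$ a non-zero rational section of $f^*L^{m}$. Then
$$ f_*\dv(s)=m\,c_1(L)\cdot f_*[B]\quad\text{in }\CH_0(Y).$$
In particular $c_1(L)\cdot f_*[B]=0$ if $f^*L$ is torsion.
\end{lemma}

\begin{proof}
This is the projection formula.
\end{proof}

On a K3 surface a product of two divisors vanishes in $\CH_0$ as soon as its degree does [BV04]. For other surfaces this fails, by Nori's connectivity theorem [No93], [Vo03, chap.~8]:

\begin{theorem}\label{Nori}
Let $W$ be a projective manifold of dimension $n+c$ with a very ample line bundle $\sO_W(1)$. Let $P\subset|\sO_W(e)|^c$ parametrize the smooth complete intersections of dimension $n$, with universal family $\sY\to P$. If $e$ is sufficiently large, then for every smooth morphism $T\to P$ from a quasi-projective variety the restriction
$$H^k(W\times T,\bQ)\to H^k(\sY_T,\bQ)$$
is bijective for $k<2n$ and injective for $k=2n$.
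\end{theorem}

Effective versions go back to [Pa94]. O'Grady [OG16] used this circle of ideas to find surfaces in $\bP_3$ with many independent products of divisors in $\CH_0$; this is the earlier work closest to ours. The infinitesimal method of section 3 is that of Nori and of Voisin [Vo94], who studied rational equivalence of points on very general surfaces in $\bP_3$. It builds on Mumford [Mu68], and the kernel bundle is used as in Ein [Ei88]. What we add is the application to complete curves, together with a version which bounds the support of a product of divisors and holds down to $d=3$.

\section{Very general surfaces in a product of lines}

We begin with the standard way of moving a cycle together with its ambient variety. If $P$ is defined over $\overline\bQ$, we call $t\in P(\bC)$ \emph{generic} if it lies on no proper subvariety defined over $\overline\bQ$. A very general point is generic.

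\begin{lemma}\label{spread}
Let $\sY\to P$ be a smooth projective family over a smooth variety, defined over $\overline\bQ$, and let $Y$ be the fiber over a generic point $t$. Suppose given a polynomial relation in $\CH^*(Y)$ between the classes of subvarieties $Z_1,\dots,Z_l$ and the restrictions of some classes on $\sY$ defined over $\overline\bQ$. Then there are an \'etale morphism $T\to P_\bC$ from a connected affine variety, a point $\tau\in T$ over $t$, and classes $\zeta_i\in\CH^*(\sY_T)$ which restrict to $[Z_i]$ over $\tau$ and satisfy the same relation. If $Z_i$ is a point, $\zeta_i$ is the class of a section.
\end{lemma}

\begin{proof}
The $Z_i$ and the rational equivalence expressing the relation are defined over a subfield $K\subset\bC$ which is finitely generated over $\overline\bQ(P)$. Let $T_0$ be an affine variety over $\overline\bQ$ with function field $K$. After shrinking it, $T_0$ is smooth over $P$, the $Z_i$ extend to flat families, and the points extend to sections. Since $\CH^*(Y_K)$ is the limit of the rings $\CH^*(\sY_U)$ over the open sets $U\subset T_0$, we may also assume that the relation holds on $\sY_{T_0}$. The inclusion $K\subset\bC$ is a point $\tau\in T_0(\bC)$ over $t$. Cut $T_{0,\bC}$ by general hypersurfaces through $\tau$ until it is \'etale over $P_\bC$ at $\tau$, shrink, and restrict the classes.
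\end{proof}

\begin{notation}
Let $W=(\bP_1)^3$, with hyperplane classes $h_1,h_2,h_3$. Put $A=\sO_W(d_1,d_2,d_3)$ and $V=H^0(W,A)$, where $d=\min d_i\geq3$. The universal surface $\sS\subset W\times V$ is a smooth divisor. We fix a generic $t\in V$, identify $W$ with $W\times\{t\}$ and write $S=\sS\cap W$. Set
$$\sK=\Omega^2_{W\times V}(\log\sS)(-\sS)|_W,\qquad \sF=\Omega^2_{W\times V}|_W,\qquad \sG=\Omega^2_\sS|_S .$$
The kernel of $\Omega^2_{W\times V}\to\Omega^2_\sS$ is $\Omega^2_{W\times V}(\log\sS)(-\sS)$, and $\Omega^2_\sS$ is flat over $V$ near $t$. So we have an exact sequence
\begin{equation}\label{seq}
0\to\sK\to\sF\to\sG\to0 .
\end{equation}
Finally let $\sT=T_{W\times V}(-\log\sS)|_W$ and
$$\sE=\sK^*\otimes K_W=\textstyle\bigwedge^2\sT\otimes A\otimes K_W.$$
\end{notation}

\begin{lemma}\label{filtration}
$\sT$ has a filtration by subbundles whose quotients are line bundles with all three degrees at least $-1$.
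\end{lemma}

\begin{proof}
Let $\Sigma$ be the bundle of differential operators $A\to A$ of order at most one. It is an extension of $T_W=\bigoplus\sO(2h_i)$ by $\sO_W$. The corresponding bundle for the pull-back of $A$ to $W\times V$ is $\Sigma\oplus(V\otimes\sO)$, where $v\in V$ acts as the derivative $\partial_v$.

Let $s$ be the universal section, and consider the $\sO$-linear map $D\mapsto D(s)$ from this bundle to $A$. On $V\otimes\sO$ it is the evaluation map, because $\partial_vs=v$; in particular it is onto. Locally $D=\xi+g$ with a vector field $\xi$ and a function $g$, and $D(s)=0$ means $g=-\xi(s)/s$. Hence the symbol identifies the kernel with $T_{W\times V}(-\log\sS)$. Restricting to $W$ and projecting to $\Sigma$ we get
$$0\to M\to\sT\to\Sigma\to0,\qquad M=\ker(V\otimes\sO_W\to A).$$
It remains to filter $M$. Write $A_i=\sO(d_ih_i)$ and $V_i=H^0(A_i)$. The kernel of $V_i\otimes\sO\to A_i$ is $M_i\simeq\sO(-h_i)^{\oplus d_i}$. Evaluating the three factors of $V=V_1\otimes V_2\otimes V_3$ one after the other, we obtain a filtration of $M$ with quotients
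$$M_1\otimes V_2\otimes V_3,\qquad A_1\otimes M_2\otimes V_3,\qquad A_1\otimes A_2\otimes M_3 .$$
These are sums of copies of $\sO(-1,0,0)$, $\sO(d_1,-1,0)$ and $\sO(d_1,d_2,-1)$.
\end{proof}

\begin{lemma}\label{vanishing}
$H^1(W,\sI_Z\otimes\sE)=0$ for every set $Z\subset W$ of $k$ points, $0\leq k\leq d-3$.
\end{lemma}

\begin{proof}
The degrees of $A\otimes K_W$ are $d_i-2$. By (\ref{filtration}), $\sE$ is therefore filtered by line bundles $N$ all of whose degrees are at least $d-4\geq k-1$. It suffices to show $H^1(\sI_Z\otimes N)=0$. As the degrees are at least $-1$, the K\"unneth formula gives $H^1(N)=0$. This settles $k=0$. If $k\geq1$, then $N$ is the product of $\sO(1,1,1)^{k-1}$ with a globally generated bundle. So it has a section vanishing at any $k-1$ points of $Z$ and not at the remaining one, and $H^0(N)\to H^0(N|_Z)$ is onto.
\end{proof}

\begin{proposition}\label{support}
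Let $\gamma\in\CH^2(W)$ be non-zero. Then every zero-cycle with rational coefficients which represents $\gamma|_S\in\CH_0(S)$ has at least $d-2$ points in its support. In particular $\gamma|_S\neq0$.
\end{proposition}

\begin{proof}
Assume that $\gamma|_S=\sum_{i=1}^kn_i[x_i]$ with $0\leq k\leq d-3$, and put $Z=\{x_1,\dots,x_k\}$. The class $\gamma$ is a polynomial in the $h_i$, so it is defined over $\bQ$. By (\ref{spread}) there are an \'etale neighborhood $(T,\tau)$ of $t$ and sections $\sigma_i$ of $\sS_T\to T$ through the $x_i$ with
\begin{equation}\label{relation}
\gamma|_{\sS_T}=\sum n_i[\sigma_i]\quad\text{in }\CH^2(\sS_T).
\end{equation}
We take cycle classes in $H^2(\sS_T,\Omega^2_{\sS_T})$, see [EZ78], and restrict them to the fiber $S$ over $\tau$. Since $T\to V$ is \'etale, $\Omega^2_{\sS_T}|_S=\sG$. Thus we obtain an identity in $H^2(S,\sG)$, whose two sides we describe.

On the left, $\gamma$ has a non-zero class in $H^2(W,\Omega^2_W)$. As $\Omega^2_W$ is a direct summand of $\sF$, this is a non-zero element $u\in H^2(W,\sF)$. The left hand side is $r(u)$, where
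$$H^2(W,\sK)\to H^2(W,\sF)\xrightarrow{\ r\ }H^2(S,\sG)\xrightarrow{\ \delta\ }H^3(W,\sK)$$
is the cohomology sequence of \eqref{seq}.

On the right, the class of the smooth subvariety $\sigma_i$ comes from $\Ext^2(\sO_{\sigma_i},\Omega^2_{\sS_T})$. Since $\sigma_i$ meets $S$ transversally in $x_i$, its restriction to $S$ comes from $\Ext^2_S(\sO_{x_i},\sG)$. Denoting by
$$j:\Ext^2_S(\sO_Z,\sG)\to H^2(S,\sG)$$
the natural map, we conclude from \eqref{relation} that $r(u)=j(v)$ for some $v$.

We claim that $\delta\circ j$ is injective. Applying $\mathcal Hom(\,\cdot\,,K_W)$ to \eqref{seq} yields a surjection of sheaves
$$\sE\to\mathcal Ext^1_W(\sG,K_W)=\sG^*\otimes K_S,$$
where $\sG^*$ is the dual bundle on $S$. By Serre duality the transpose of $\delta\circ j$ is, up to sign, the composition
$$H^0(W,\sE)\to H^0(S,\sG^*\otimes K_S)\to H^0(Z,\sG^*\otimes K_S|_Z).$$
This map factors through $H^0(Z,\sE|_Z)$. The restriction $H^0(W,\sE)\to H^0(Z,\sE|_Z)$ is onto by (\ref{vanishing}), and $\sE|_Z\to\sG^*\otimes K_S|_Z$ is onto as well. The claim follows.

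Now $\delta j(v)=\delta r(u)=0$. Hence $v=0$ and $r(u)=0$. But $H^2(W,\sK)$ is dual to $H^1(W,\sE)$, which vanishes by (\ref{vanishing}). So $r$ is injective and $u=0$, a contradiction.
\end{proof}

From now on $S$ is very general. It is simply connected by the Lefschetz theorem. Since $p_g(S)>0=h^{2,0}(W)$, the Noether--Lefschetz theorem [Vo03, 3.3] gives $\Pic(S)=\Pic(W)$.

\begin{theorem}\label{precise}
Let $L=\sO_S(a,b,c)$ with $abc\neq0$, let $f:B\to S$ be a curve and $m\neq0$. Then the zeros and poles of any non-zero rational section $s$ of $f^*L^m$ lie over at least $d-2$ distinct points of $S$.
\end{theorem}

\begin{proof}
The non-zero effective divisor $f_*[B]$ has class $(xh_1+yh_2+zh_3)|_S$ with $(x,y,z)\neq0$. By (\ref{obstruction}), $f_*\dv(s)$ represents $m\gamma|_S$, where
$$\gamma=(bx+ay)\,h_1h_2+(cx+az)\,h_1h_3+(cy+bz)\,h_2h_3 .$$
The three coefficients are linear forms in $(x,y,z)$ with determinant $-2abc$. Hence $\gamma\neq0$, and (\ref{support}) applies.
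\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\subset L^\times$ be a closed irreducible curve, not a fiber, and let $B$ be the smooth projective model of $C$. The inclusion is a rational section of the pull-back of $L$ to $B$. Its zeros and poles are the places of $C$ at infinity. Now use (\ref{precise}).
\end{proof}

The bound has the correct order in $d$. On a general fiber of the third projection, $L$ has a rational section with at most $d_1+d_2$ distinct zeros and poles.

\begin{corollary}\label{list}
$\sO_S(a,b,c)$ is torsion on some curve if and only if one of the numbers $a,b,c$ is zero and the product of the other two is not positive.
\end{corollary}

\begin{proof}
By (\ref{precise}) and symmetry we may assume $c=0$ and $(a,b)\neq0$. The projection $S\to\bP_1\times\bP_1$ to the first two factors is finite, because the $d_3+1\geq4$ general coefficients of the equation of $S$ have no common zero on $\bP_1\times\bP_1$. If $ab>0$, the bundle or its dual is therefore ample. If $ab\leq0$, take a map $\bP_1\to\bP_1\times\bP_1$ whose components have degrees $|b|$ and $|a|$. It pulls $\sO(a,b)$ back to the trivial bundle, and it lifts to $S$ after a finite cover.
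\end{proof}

\section{Positive results and further observations}

The condition $d\geq3$ in (\ref{main}) cannot be dropped.

\begin{theorem}\label{positive}
Let $S$ be a smooth projective surface with $q(S)=0$, let $H$ be ample and $L\cdot H=0$. Suppose that $K_S\cdot H<0$ or that $S$ is a K3 surface. Then for large $k$ the smooth curves on which $L$ is torsion are dense in $|kH|$.
\end{theorem}

\begin{proof}
Let $P\subset|kH|$ be the set of smooth members and $g$ their genus. We check the hypotheses of (\ref{ACZ}) for the family of Jacobians over $P$.

Since $q(S)=0$, all of $H^1(B,\bQ)$ is vanishing cohomology. So the monodromy group is Zariski dense in the symplectic group [De80, 4.4.1], and the same holds for its subgroups of finite index. Therefore the endomorphism ring is $\bZ$ on every finite covering of $P$.

Riemann--Roch and adjunction give, for large $k$,
$$\dim P=g-2+\chi(\sO_S)-kK_S\cdot H.$$
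The tangent space of $P$ at $B$ is $H^0(N_B)$. The kernel of the Kodaira--Spencer map $H^0(N_B)\to H^1(T_B)$ is a quotient of $H^0(T_S|_B)$. For large $k$ we have $H^1(T_S(-kH))=0$, so this kernel has dimension at most $h^0(T_S)$. By Torelli's theorem the image of $P$ in $\mathcal A_g$ has dimension at least
$$g-2+\chi(\sO_S)-kK_S\cdot H-h^0(T_S).$$
For a K3 surface this number is $g$. If $K_S\cdot H<0$, it exceeds $g$ for large $k$. Now apply (\ref{ACZ}) to the section $B\mapsto L|_B$.
\end{proof}

A smooth surface of tridegree $(1,1,1)$ is del Pezzo, and one of tridegree $(2,2,2)$ is K3. Together with (\ref{main}) this gives

\begin{corollary}
On the very general surface of tridegree $(d,d,d)$, Question \ref{Q} has a positive answer for all $L$ if and only if $d\leq2$.
\end{corollary}

Next we verify that (\ref{main}) cannot be explained by the maximum principle.

\begin{proposition}
Let $L\not\equiv0$ be a line bundle on a smooth projective surface $S$, with $L\cdot H=0$ for some ample $H$. Then every plurisubharmonic function $u$ on $L^\times$ is constant.
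\end{proposition}

\begin{proof}
In a local trivialization with fiber coordinate $w$ put
$$\tilde u(x,s)=\max_{\log|w|=s}u(x,w).$$
This is plurisubharmonic as a function of $(x,w)$. For fixed $x$ it is convex in $s$, or identically $-\infty$. Suppose that $\tilde u(x_0,\cdot)$ is not constant for some $x_0$, and let $\lambda\neq0$ be the slope of one of its supporting lines. By Kiselman's minimum principle [Ki78] the local functions
$$\varphi(x)=\inf_s\,(\tilde u(x,s)-\lambda s)$$
are plurisubharmonic, and $\varphi(x_0)>-\infty$. On overlaps they differ by $\lambda$ times the logarithm of the modulus of a transition function. Hence $L$ or $L^*$ is pseudo-effective. Together with $L\cdot H=0$ this forces $L\equiv0$, a contradiction.

So $u$ is bounded above on every fiber $\bC^*$, hence constant on it. Thus $u$ comes from the compact surface $S$ and is constant.
\end{proof}

Nor is there a numerical explanation. In terms of cones of curves, (\ref{main}) reads as follows.

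\begin{corollary}
For every $N$ there are a simply connected projective threefold $X$ with a $\bP_1$-bundle structure and a smooth divisor $D\subset X$ with two simply connected components, such that the following holds.
\begin{enumerate}
\item $D\cdot\alpha=0$ for a non-zero integral class $\alpha$ in the closed cone of movable curves.
\item Every irreducible curve which is neither a fiber nor contained in $D$ meets $D$ in at least $N$ points.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $S$ very general of tridegree $(d,d,d)$ with $d\geq\max(3,N+2)$, and let $L=\sO_S(1,1,-2)$. Put $X=\bP(\sO\oplus L)$ and $D=X\setminus L^\times$. Then (2) follows from (\ref{precise}).

For (1) let $B\in|\sO_S(1,1,1)|$ be smooth, and let $\alpha$ be the class of its copy in one component of $D$. Then $D\cdot\alpha=\pm L\cdot B=0$. This copy has self-intersection $0$ on the ruled surface over $B$, so it is nef there. A given effective divisor on $X$ does not contain the ruled surface for general $B$. Hence $\alpha$ is non-negative on all effective divisors, and it lies in the closed movable cone by [BDPP13].
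\end{proof}

\begin{remark}
For a regular surface over $\overline\bQ$, the conjectures of Bloch and Beilinson predict that a zero-cycle of degree $0$ defined over $\overline\bQ$ vanishes in $\CH_0$. The obstruction (\ref{obstruction}) would then be empty. We do not know the answer to (\ref{Q}) for surfaces of general type over $\overline\bQ$.
\end{remark}

\section{Higher dimensions}

Fix $n\geq2$ and $\rho\geq2$, and let $W=(\bP_n)^\rho$. In this section $Y\subset W$ is a very general complete intersection of dimension $n$ of divisors in $|\sO_W(e,\dots,e)|$, with $e$ so large that (\ref{Nori}) holds.

\begin{proposition}\label{product}
Let $z\in\CH^i(Y)$ with $i<n$.
\begin{enumerate}
\item The cohomology class of $z$ is the restriction of a class in $H^{2i}(W,\bQ)$.
\item Suppose that this cohomology class is not zero, and let $\beta\in\CH^r(W)$ be non-zero, where $i+r\leq n$. Then $z\cdot\beta|_Y\neq0$ in $\CH^{i+r}(Y)$.
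\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{spread}) we extend $z$ to a class $\zeta$ on $\sY_T$. Since $2i<2n$, the cohomology class of $\zeta$ is the restriction of some $\tilde a\in H^{2i}(W\times T,\bQ)$. Let $a$ be the restriction of $\tilde a$ to $W\times\{\tau\}$. Then $a|_Y$ is the class of $z$, which proves (1).

If $z\cdot\beta|_Y=0$, we may choose $T$ and $\zeta$ with $\zeta\cdot\beta|_{\sY_T}=0$. Then $\tilde a\cup[\beta]$ restricts to zero on $\sY_T$. Its degree is at most $2n$, so it vanishes by (\ref{Nori}). Consequently $a\cup[\beta]=0$ in
$$H^*(W,\bQ)=\bQ[h_1,\dots,h_\rho]/(h_1^{n+1},\dots,h_\rho^{n+1}).$$
This ring has no relations among polynomials of degree at most $n$. As $a\neq0$ and $[\beta]\neq0$, we have a contradiction.
\end{proof}

\begin{theorem}\label{higher}
$Y$ is simply connected and $\Pic(Y)\simeq\bZ^\rho$. Moreover:
\begin{enumerate}
\item For every curve $f:B\to Y$ the map $f^*:\Pic(Y)\to\Pic(B)$ is injective.
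\item Let $L_1,\dots,L_r$ be non-trivial line bundles on $Y$. Then every complete subvariety $Z$ of dimension at least $r$ in the total space of $E=L_1\oplus\dots\oplus L_r$ meets the zero section.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Lefschetz theorem $Y$ is simply connected, and $H^2(W,\bZ)\to H^2(Y,\bZ)$ is injective with torsion free cokernel. Applying (\ref{product})(1) to divisors, we get $\Pic(Y)=\Pic(W)$.

(1) Let $L$ be non-trivial. The cycle $f_*[B]$ is effective, so its cohomology class is not zero. By (\ref{product})(2) we have $c_1(L)\cdot f_*[B]\neq0$, and by (\ref{obstruction}) the bundle $f^*L$ is not torsion.

(2) The projection $\pi:Z\to Y$ is proper with affine fibers, hence finite. So $z=\pi_*[Z]$ is a non-zero effective cycle of codimension $i\leq n-r$. If $Z$ misses the zero section, then $\pi^*E$ has a section without zeros. Therefore $c_r(\pi^*E)\cap[Z]=0$, see [Fu84, chap.~3], and the projection formula gives
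$$c_1(L_1)\cdots c_1(L_r)\cdot z=0.$$
The product of the $c_1(L_j)$ is the restriction of a product of $r\leq n$ non-zero linear forms in $h_1,\dots,h_\rho$, which is non-zero in $\CH^r(W)$. This contradicts (\ref{product})(2).
\end{proof}

\end{document}
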